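# Constraining all polarizations of a continuous gravitational wave by a pulsar timing array with unknown pulsar distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pulsar timing array (PTA) can probe the non-Einsteinian polarizations of the gravitational wave (GW) from an individual supermassive black hole binary. Existing forecasts assume exact pulsar distances, omit the pulsar term, or sample its phases numerically. We show that for a non-evolving source these phases can be eliminated exactly, leaving equations that are *linear* in the six complex polarization amplitudes and in the wave vector. Fifteen pulsars in general position are necessary and sufficient to determine the polarizations, direction and phase speed of the wave. Five give an exact null test of general relativity for a source of known direction. Explicit estimators reach the Cramér–Rao bound. For uniformly distributed phases and independent noise, the error on any polarization amplitude, with all the others fitted, is at most $4/\sqrt3$ times its known-distance value at every signal strength. Finally, we obtain upper limits on the dipole amplitudes $(c_b,c_{sn},c_{se},c_l)$ that are valid for *every* set of distances. With a strong tensor signal and many comparable pulsars, they are weaker than the known-distance limits by a factor of two, and this factor is optimal.

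## 1 Introduction

General relativity (GR) allows two polarizations of GWs, while a general metric theory allows six [1]. The additional ones are the breathing mode $b$, the longitudinal mode $l$, and the shear modes $sn$ and $se$. A PTA views a nanohertz wave along many lines of sight, which makes it a natural instrument for separating these modes [2,3].

In previous work, Niu and Zhao [4] computed the smallest amplitudes $(c_b,c_{sn},c_{se},c_l)$ that present and future PTAs could detect from a non-evolving circular binary. They treated one mode at a time and used the matched-filter signal-to-noise ratio (SNR) of the full signal. This presupposes that each pulsar distance is known to a fraction of a GW wavelength, which is rarely the case.

Later studies have handled the distances in three ways. O'Beirne et al. [5] sampled the pulsar phases numerically in a Bayesian analysis of simulated data. Liang et al. [6] separated the polarizations with null streams. Their construction needs the exact response, including the pulsar phases, and they left the removal of this assumption to future work. Zheng et al. [7] derived the correlation patterns of all the modes from the Earth term alone.

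Within GR, the pulsar phases have been marginalized analytically [8], maximized by solving a quartic for each pulsar [9], and searched numerically [10]. Their role in localization is studied in [11]. In [8–10] a nonlinear search over the source parameters remains.

In this paper we remove the assumptions of known distances and of a single mode from the problem of [4], and we determine what this costs. The key step is an identity that turns the problem into linear algebra. To our knowledge the identity, the pulsar counts and the sensitivity bounds below are new. The statistical tools come from algebraic curve fitting [12–14] and are credited where they are used. All results are analytic.

Section 2 eliminates the pulsar term, first in GR and then in a general metric theory. Section 3 derives the resulting capabilities of PTAs. Section 4 gives the conclusions and the limits of validity.

## 2 Pulsar timing residuals without the pulsar phases

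We set $c=1$ and consider one plane wave of known frequency in the synchronous gauge,
$$h_{ab}=\mathrm{Re}\big[H_{ab}\,e^{i\omega(t-\mathbf k\cdot\mathbf x)}\big],\qquad \mathbf k=\hat\Omega/v .$$
Here $\hat\Omega$ is the propagation direction and $v$ the phase speed. The six independent entries of the complex symmetric matrix $H$ are equivalent to the six polarization amplitudes. Put $A=iH/\omega$ and $A(\hat p)=\hat p^{T}\!A\hat p$.

For a pulsar in the direction $\hat p$ at distance $L$, the fractional frequency shift is $-\frac12\int \hat p^a\hat p^b\,\partial_t h_{ab}\,dt$ along the ray [2,3]. A second time integration gives the residual $R(t)=\mathrm{Re}(s\,e^{i\omega t})$, up to a constant, where
$$s=E\,(1-e^{-i\phi}),\qquad E=\frac{A(\hat p)}{2D},\qquad D=1+\mathbf k\cdot\hat p,\qquad \phi=\omega LD. \tag{1}$$
We call $E$ the Earth term. The function $s$ is real-analytic in $(A,\mathbf k,\hat p,L)$, including at $D=0$.

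Fitting a sinusoid together with the timing model gives one complex number for each of the $N$ pulsars,
$$z_j=s_j+n_j .$$
When convenient we regard complex numbers as vectors in the plane. We call the noise *circular* if the $n_j$ are independent Gaussians with variance $\sigma_j^2$ in each real component. For white noise of rms $\sigma_t$, with $N_{\rm obs}$ samples covering many cycles, $\sigma_j^2=2\sigma_t^2/N_{\rm obs}$. The SNR of [4] is then $\rho^2=\sum_j\rho_j^2$, with $\rho_j=|s_j|/\sigma_j$.

As $\phi$ varies, $s$ moves on the circle of centre $E$ through the origin. Hence $|s|^2=2\,\mathrm{Re}(\bar sE)$, or
$$\boxed{\;g\equiv(1+\mathbf k\cdot\hat p)\,|s|^2-\mathrm{Re}\big[\bar s\,\hat p^{T}\!A\hat p\big]=0\;} \tag{2}$$
The distance has disappeared, and the equation is linear in the 15 real unknowns $\xi=(A,\mathbf k)$. We write it as
$$g=|s|^2+r\cdot\xi,\qquad r\cdot\xi\equiv|s|^2\,\mathbf k\cdot\hat p-\mathrm{Re}[\bar sA(\hat p)]. \tag{3}$$

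**Lemma.** *Let $A(\hat p)\ne0$ and $D\neq0$.*

*(i) A number $s$ has the form (1) for some real $\phi$ if and only if $g=0$.*

*(ii) If $\beta|s|^2=\mathrm{Re}(\bar s\gamma)$ for all $\phi$, with $\beta$ real and $\gamma$ complex, then $\gamma D=\beta A(\hat p)$.*

*Proof.* Part (i) follows from $g/D=|s-E|^2-|E|^2$. In (ii), subtracting $\beta g/D=0$ gives $\mathrm{Re}[\bar s(\gamma-2\beta E)]=0$ on the whole circle. The circle spans the plane, so $\gamma=2\beta E$. ∎

By (i), Eq. (2) loses no information when the phases are free.

### 2.1 GWs in GR

Suppose that the direction is known and $v=1$. In GR, $A(\hat p_j)=A_+e^+_j+A_\times e_j^\times$, with real coefficients $e_j^{P}=\hat p_j^Te^P\hat p_j$.

No linear null stream works for unknown distances. Indeed, if $\sum_j\mathrm{Re}(\bar\gamma_js_j)$ vanishes for all phases, varying one phase shows that $\gamma_j=0$ whenever $E_j\ne0$.

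A nonlinear one does exist. For any five pulsars, define the $5\times5$ determinant
$$\mathcal N=\det\Big[\,D_j\big(|z_j|^2-\mathbb E|n_j|^2\big),\ \ e_j^+\mathrm{Re}\,z_j,\ \ e_j^+\mathrm{Im}\,z_j,\ \ e_j^\times\mathrm{Re}\,z_j,\ \ e_j^\times\mathrm{Im}\,z_j\Big]_{j=1}^5 . \tag{4}$$
Each row is an unbiased estimate of its noise-free value, and a determinant is linear in each row. For zero-mean noise that is independent between pulsars, $\mathbb E\mathcal N$ therefore equals the noise-free determinant. In GR, Eq. (2) makes the first column of that determinant a combination of the other four. Thus
$$\mathbb E\,\mathcal N=0\quad\text{in GR, for all amplitudes, distances and noise levels.}$$

For circular noise we also get exact significance levels. The variable $|z_j-E_j|^2/\sigma_j^2$ is noncentral $\chi^2_2$ with noncentrality $|E_j|^2/\sigma_j^2$, whatever $\phi_j$ is. Map it through its distribution function to a standard normal variable $U_j(\xi)$. Then
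$$\Big\{\xi:\ \sum_jU_j(\xi)^2\le\chi^2_{N,1-\alpha}\Big\} \tag{5}$$
is a confidence region with coverage exactly $1-\alpha$ for every set of distances. Rejecting GR when this region contains no GR wave has false-alarm probability at most $\alpha$.

### 2.2 GWs in a general metric theory

Below, "almost every array" refers to Lebesgue measure on the pulsar positions $(\hat p_j,L_j)$. The distances are never supplied to the observer.

**Result 1.** *Let $A\ne0$, and let the residuals be noise-free.*

*(a) For almost every array with $N\ge15$, the linear system (2) has the true $(A,\mathbf k)$ as its only solution. If $\mathbf k$ is known, $N\ge12$ suffices.*

*(b) For almost every smaller array, a continuous family of different waves produces identical residuals, with distances arbitrarily close to the true ones.*

*(c) Almost every array with $N\ge28$ has the uniqueness property of (a) for all nonzero waves simultaneously.*

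*(d) Let the direction be known and $v=1$. If $A$ contains any non-Einsteinian mode, then $\mathbb E\mathcal N\ne0$ for almost every array of five pulsars. For almost every array of four, some GR wave reproduces the residuals.*

*Proof.* We first show that the 15 components of $r$ are linearly independent functions of $(\hat p,L)$. Suppose that $r\cdot(\delta A,\delta\mathbf k)=0$ identically. Lemma (ii) gives
$$(1+\mathbf k\cdot\hat p)\,\delta A(\hat p)=(\delta\mathbf k\cdot\hat p)\,A(\hat p) \tag{6}$$
on a dense set of directions, and hence on the whole sphere. Adding (6) to the same equation at $-\hat p$ gives $\delta A(\hat p)=0$. Then $\delta\mathbf k=0$, because $A\neq0$.

(a) The values of $m$ linearly independent functions span $\mathbb R^m$. Their $m\times m$ determinant is therefore nonzero at some choice of $m$ points. It is real-analytic on a connected domain, so it is nonzero almost everywhere. Apply this to all 15 components of $r$, or to the 12 that multiply $A$. Every wave consistent with the data satisfies (2), so the wave is unique.

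(b) With fewer equations than unknowns, a line of solutions passes through the true $\xi$. For almost every array, $D_j\ne0$ and $A(\hat p_j)\ne0$ near that point. Lemma (i) supplies phases $\phi_j'$, which vary continuously along the line. The distances $L_j'=\phi_j'/(\omega D_j')$ reproduce the data.

(c) We use a dimension count in the manner of Sontag [15]. Uniqueness fails only if some $\eta=(\delta A,\delta\mathbf k)\ne0$ makes $\Gamma=r\cdot\eta$ vanish at every pulsar.

Multiplying $A$ and $\delta A$ by one complex number only rescales $\Gamma$. We may therefore set one entry of $A$ and one real component of $\eta$ equal to 1. This leaves finitely many charts, each with $10+3+14=27$ real parameters.

For fixed parameters, $\Gamma$ is a nonzero analytic function of the pulsar position. At each of its zeros, some position derivative of $\Gamma$ (possibly of order zero) thus vanishes with nonzero position gradient. By the implicit function theorem, the failing pairs of parameters and array lie in countably many manifolds of dimension $27+2N$. Their projections to the $3N$-dimensional space of arrays have measure zero when $N>27$.

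(d) A linear relation among the five noise-free column functions in (4) reads $\beta D|s|^2=\mathrm{Re}[\bar s\,\delta A(\hat p)]$, where $\delta A$ is a GR tensor. Lemma (ii) gives $\delta A=\beta A$. Since $A$ is not a GR tensor, $\beta=0$ and $\delta A=0$. The determinant argument of (a) now gives the first claim.

The same argument makes the system for $(A_+,A_\times)$ invertible for almost every array of four pulsars. Its solution has nonzero Earth terms wherever $s_j\ne0$, so Lemma (i) gives the second claim. ∎

Once $\xi$ is found, the direction is $\mathbf k/|\mathbf k|$, the speed is $1/|\mathbf k|$, and the pulsar phases follow from $e^{-i\phi_j}=1-s_j/E_j$.

## 3 The capabilities of PTAs with unknown distances

The results of Sections 3.1 and 3.2 hold for all 15 parameters. They also hold for known $\mathbf k$ and any linear subspace of polarizations, with $r$ restricted accordingly.

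### 3.1 Constraints by present PTAs

We first consider a fixed array and a strong source. Let the Gaussian noise have covariance $\epsilon^2C$, where $C$ is any positive definite $2N\times2N$ matrix with $2\times2$ blocks $C_{jl}$. This allows for red noise, uneven sampling, the timing-model fit and a correlated GW background.

Let $G$ be the matrix with rows $r_j^T$. Define
$$b_j=2D_js_j-A(\hat p_j)=-A(\hat p_j)e^{-i\phi_j},\qquad V_{jl}=b_j^TC_{jl}b_l .$$
The estimator consists of two linear solves. First solve (2) by ordinary least squares, with $z_j$ in place of $s_j$. Then evaluate $V$ at this solution and solve again with weight matrix $V^{-1}$. This is the gradient-weighted algebraic fit, whose efficiency for curve fitting is proved in [13].

**Result 2.** *Suppose that $G$ has full column rank and that all $D_j$ and $A(\hat p_j)$ are nonzero. As $\epsilon\to0$, the estimator is asymptotically Gaussian about $\xi$ with covariance*
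$$\epsilon^2\,(G^TV^{-1}G)^{-1}. \tag{7}$$
*This is the Cramér–Rao bound of the full problem with $N$ unknown distances.*

*Proof.* At the true $\xi$, inserting $z_j$ in (2) gives $g_j=\mathrm{Re}(\bar b_jn_j)+D_j|n_j|^2$. The first term has covariance $\epsilon^2V$, and the second is $O_P(\epsilon^2)$. The first solve therefore has error $O_P(\epsilon)$, so the matrices used in the second are $G+O_P(\epsilon)$ and $V+O_P(\epsilon)$. Its error is
$$-(G^TV^{-1}G)^{-1}G^TV^{-1}g+O_P(\epsilon^2),$$
which proves (7).

For the bound, use the phases as nuisance parameters. Let $B$ be the $2N\times N$ block-diagonal matrix of the $b_j$, and let $S=\partial s/\partial\phi$. Differentiating (2) gives
$$B^TS=0,\qquad B^T\,\partial s/\partial\xi=-G .$$
After eliminating the phases, the Fisher matrix is $\epsilon^{-2}(\partial s/\partial\xi)^TP\,(\partial s/\partial\xi)$, where
$$P=C^{-1}-C^{-1}S(S^TC^{-1}S)^{-1}S^TC^{-1}=B(B^TCB)^{-1}B^T .$$
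The last equality holds because $C^{-1/2}S$ and $C^{1/2}B$ span orthogonal complements. Since $B^TCB=V$, the Fisher matrix is $\epsilon^{-2}G^TV^{-1}G$. ∎

In particular, the tensor pulsar terms leave no error floor in the non-Einsteinian amplitudes. All errors vanish in proportion to the noise.

### 3.2 Constraints by next generation PTAs

In a large array the signal in each pulsar may be weak. We now take circular noise and independent uniform phases. The latter is appropriate when the distance errors greatly exceed $2\pi/(\omega|D_j|)$.

Let $x_j=|E_j|^2/\sigma_j^2$, and let $M_j=\partial E_j/\partial\xi$, a real matrix with two rows. Since $\mathbb E|1-e^{-i\phi}|^2=2$, an observer who is given the phases has the Fisher matrix
$$F_0=2\sum_j M_j^TM_j/\sigma_j^2 .$$
For known $\mathbf k$, this is the phase-averaged known-distance benchmark of [4,6]. For unknown $\mathbf k$, it omits the extra information on $\mathbf k$ that exact distances would carry through the phases.

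Treating the pulsar term as noise gives instead the inverse covariance of the best linear Earth-term fit,
$$F_{\rm lin}=\sum_j\frac{M_j^TM_j}{\sigma_j^2\,(1+x_j/2)} .$$
Let $F$ be the exact Fisher matrix of the phase-marginalized likelihood.

**Result 3.** *(a) For every array with $D_j\neq0$ and every signal strength,*
$$\tfrac3{16}\,F_0\le F\le F_0,\qquad F\ge F_{\rm lin}. \tag{8}$$
*The constant $3/16$ cannot be replaced by any number above $1/4$. If the only unknown is an overall amplitude, such as a single $c_A$, then $F\ge F_0/2$.*

*(b) Let $A\neq0$ and let the pairs $(\hat p_j,\sigma_j)$ be independent and identically distributed. Assume that $\hat p_j$ has a density and that $\sigma_j$ lies in a compact subset of $(0,\infty)$. Assume also that $E_j$ and its first three derivatives are uniformly bounded near $\xi$. Then one linear solve and one scoring step give an estimator that is asymptotically Gaussian with covariance $F^{-1}$ as $N\to\infty$.*

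The boundedness condition holds if $|D_j|$ is bounded away from zero. For transverse modes with known direction and $v=1$, it always holds.

*Proof of (a).* Consider one pulsar in units $\sigma=1$, and put $a=|E|=\sqrt x$ and $w=z-E$. Averaging over the phase, as in [8], gives the density
$$f(w;a)=\frac1{2\pi}\,e^{-(|w|^2+a^2)/2}\,I_0(a|w|). \tag{9}$$
The score for $E$ is $-\nabla_w\ln f+\hat E\,\partial_a\ln f$. Its two terms are uncorrelated because $f$ is isotropic. The information on $E$ is therefore $J\,\mathbb 1+K\hat E\hat E^T$, with
$$J=\tfrac12\,\mathbb E|\nabla_w\ln f|^2,\qquad K=\mathbb E(\partial_a\ln f)^2 .$$

The moments of the noncentral $\chi^2_2$ distribution are
$$\mathbb E|w|^2=x+2,\qquad \mathbb E|w|^4=x^2+8x+8,\qquad \mathbb E|w|^6=x^3+18x^2+72x+48 .$$
For a polynomial vector field $W(w)$, integration by parts and the Cauchy–Schwarz inequality give
$$(\mathbb E\,\nabla\!\cdot\!W)^2\le2J\;\mathbb E|W|^2 .$$
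The choice $W=w$ yields $J\ge1/(1+x/2)$, and hence $F\ge F_{\rm lin}$.

The choice $W=(|w|^2-x)\,w$ has $\mathbb E\,\nabla\!\cdot\!W=2x+8$ and $\mathbb E|W|^2=4x^2+56x+48$. Thus
$$J\ \ge\ \frac{(x+4)^2}{2(x^2+14x+12)}\ >\ \frac38, \tag{10}$$
where the last inequality is equivalent to $(x-5)^2+3>0$. Summing over pulsars gives $F\ge\frac3{16}F_0$. The bound $F\le F_0$ holds because discarding the phases cannot increase the information.

Next, $\mathrm{Cov}(|w|^2,\partial_a\ln f)=\partial_a\mathbb E|w|^2=2a$ and $\mathrm{Var}|w|^2=4x+4$. Hence $K\ge x/(x+1)$, and
$$J+K\ge\frac2{x+2}+\frac x{x+1}\ge1 .$$
An overall amplitude moves every $E_j$ along itself, so it has $F\ge F_0/2$.

Finally, $-\nabla_w\ln f=\mathbb E[n\,|\,w]$, and this vector is radial. Jensen's inequality gives $2J\le\mathbb E(n\cdot\hat w)^2$. As $x\to\infty$, $\hat w$ tends to the direction of the pulsar term, which is independent of $n$, so the right side tends to 1. An overall phase moves each $E_j$ perpendicularly to itself, and for it $\limsup F/F_0\le1/4$. ∎

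*Proof of (b).* We start from an adjusted least squares estimator [14]. The noise-free normal equations of (3) are
$$\Big(\sum_jr_jr_j^T\Big)\xi=-\sum_j|s_j|^2r_j .$$
They contain $s_j$ only through three expressions, which we replace as follows:
$$|s|^4\to|z|^4-8\sigma^2|z|^2+8\sigma^4,\qquad |s|^2s\to(|z|^2-4\sigma^2)z,\qquad ss^T\to zz^T-\sigma^2\mathbb 1 . \tag{11}$$
Each replacement is unbiased for every $s$. At the true $\xi$, the residual of the adjusted equations is thus a sum of independent zero-mean terms of bounded variance. It is $O_P(\sqrt N)$.

The adjusted matrix, divided by $N$, converges to $\mathbb E\,rr^T$. This limit is positive definite, because a null vector would satisfy the polynomial identity (6) on a set of positive area, and hence everywhere. The solution $\xi_0$ therefore has error $O_P(N^{-1/2})$.

Now take one scoring step [16],
$$\xi_1=\xi_0+F(\xi_0)^{-1}\nabla\ln\mathcal L(\xi_0),$$
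where $\mathcal L$ is the product of the densities (9). Each density is a mixture of Gaussians with bounded means. The first three parameter derivatives of its logarithm are therefore bounded by polynomials in $|z_j|$, uniformly near $\xi$.

The limit of $F/N$ is positive definite. This follows from (8), since $M\eta=0$ is again Eq. (6). Taylor expansion and the law of large numbers give
$$\xi_1-\xi=F^{-1}\nabla\ln\mathcal L(\xi)+o_P(N^{-1/2}).$$
The central limit theorem completes the proof. ∎

Equation (8) is a matrix inequality, so it survives marginalization over any subset of the parameters. Every known-distance Fisher forecast for the polarization amplitudes of a localized source thus carries over, with errors larger by at most $4/\sqrt3\simeq2.31$. In the one-mode problem of [4] the factor is at most $\sqrt2$. In contrast, $F_{\rm lin}$ falls below $F$ by an unbounded factor as the source becomes stronger.

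*An example.* Take a large isotropic array with equal $\sigma$. Let the tensor wave be circularly polarized, with known direction and strain amplitude $h_T$. We fit it together with a breathing mode $h_b$ of the same frequency, whose true value is zero.

Both Earth terms have modulus $qh/\omega$, where $q=(1+\cos\theta)/2$ is uniform on $[0,1]$ and $\theta$ is the angle between pulsar and source. Azimuthal symmetry decouples the two modes in $F_0$ and $F_{\rm lin}$. For each real component of $h_b/\omega$ we find $F_0=2N/(3\sigma^2)$ and $F_{\rm lin}\le2N\omega^2/h_T^2$. Hence
$$\frac{\delta h_b}{h_T}\le\sqrt{\frac8N}\;\frac{\omega\sigma}{h_T}\quad\text{(Result 3)},\qquad\qquad \frac{\delta h_b}{h_T}\ge\frac1{\sqrt{2N}}\quad\text{(Earth-term fit)} . \tag{12}$$
The future array of [4] has $N=1026$, $\sigma_t=100$ ns and $N_{\rm obs}\simeq261$, so $\sigma\simeq8.75$ ns. For $h_T=10^{-14}$ at 10 nHz, the first bound is $0.49\%$, compared with $0.21\%$ for exact distances. The second is $2.2\%$, and no improvement in timing precision can lower it.

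### 3.3 Upper limits valid for all distances

We return to the model of [4], where the non-Einsteinian modes are radiated at the orbital frequency $\omega$ and $E_j$ is linear in the $c_A$. Data at this frequency alone give no upper limit valid for all distances. If every $\phi_j$ is a multiple of $2\pi$, the signal vanishes for any $c_A$.

The tensor harmonic at $2\omega$ removes this obstruction. Let $T_j$ be its Earth term, assume the same $\mathbf k$ for both harmonics, and put $u_j=e^{-i\phi_j}$. The data are
$$z_j=E_j(1-u_j)+n_j,\qquad y_j=T_j(1-u_j^2)+m_j .$$
We take the two noises to be circular and mutually independent, with variances $\sigma_j^2$ and $\tau_j^2$. Let $Y_j=|T_j|^2/\tau_j^2$, and omit any pulsar with $T_j=0$.

The tensor harmonic fixes $u_j$ only up to a sign. The sign drops out through a second identity,
$$\mathrm{Re}\big[(1-\bar u^2)\,u\big]=0 . \tag{13}$$
This suggests using the observed tensor signal as the template for the dipole signal. For a hypothesis $(E_j,T_j)$ and fixed real weights $\gamma_j$, define
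$$Q_j=\frac{\gamma_jE_jy_j}{2T_j},\qquad \ell=-\sum_j\left[\frac{\mathrm{Re}\big(\bar Q_j(z_j-E_j)\big)}{\sigma_j^2}+\frac{|Q_j|^2}{2\sigma_j^2}+\frac{\gamma_j^2x_j^2}{8Y_j}\right]. \tag{14}$$

**Result 4.** *(a) Under the hypothesis, $\mathbb E\,e^{\ell}=1$ for every set of distances. Excluding the hypothesis when $\ell\ge\ln(1/\alpha)$ therefore has error probability at most $\alpha$, for any $N$ and any noise levels.*

*(b) If the tensor signal is as hypothesized but the dipole signal is absent, then*
$$\mathbb E\,\ell=\sum_jx_j\left[\Big(\gamma_j-\frac{\gamma_j^2}2\Big)\sin^2\phi_j-\frac{\gamma_j^2(2+x_j)}{8Y_j}\right]. \tag{15}$$
*For $\gamma_j=[1+(1+x_j/2)/Y_j]^{-1}$, its average over uniform phases is $\frac14\sum_j\gamma_jx_j$.*

*(c) In the limit $\tau_j\to0$ with $\gamma_j=1$, the statistic $\ell$ is Gaussian with variance*
$$\rho_*^2=\sum_jx_j\sin^2\phi_j=\sum_j\rho_j^2\cos^2(\phi_j/2). \tag{16}$$
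*Its mean is $-\rho_*^2/2$ under the hypothesis and $+\rho_*^2/2$ without the dipole signal. It thus performs as a matched filter of SNR $\rho_*$.*

*(d) In the same limit, no test valid for all distances outperforms a matched filter of SNR $\sqrt2\rho_*$. If $\sum_jx_j^2\to0$, none asymptotically outperforms one of SNR $\rho_*$.*

*Proof.* (a) Under the hypothesis $z_j-E_j=-E_ju_j+n_j$. Averaging $e^{\ell}$ over $n_j$ at fixed $y_j$ cancels the second term of (14). By (13), what remains of the first term is
$$\frac{\mathrm{Re}(\bar Q_jE_ju_j)}{\sigma_j^2}=\frac{\gamma_jx_j}2\,\mathrm{Re}\Big(\frac{u_j\bar m_j}{\bar T_j}\Big).$$
This is a centred Gaussian of variance $\gamma_j^2x_j^2/(4Y_j)$, whatever $u_j$ is. Averaging over $m_j$ cancels the third term. Markov's inequality gives the error bound.

(b) Set $z_j=n_j$ and use
$$\mathbb E\,\mathrm{Re}(y_j/T_j)=2\sin^2\phi_j,\qquad \mathbb E|y_j/T_j|^2=4\sin^2\phi_j+2/Y_j .$$
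This gives (15). Replacing $\sin^2\phi_j$ by $1/2$ and inserting the weights gives the average.

(c) Now $Q_j=E_j(1-u_j^2)/2$. It satisfies $\mathrm{Re}(\bar Q_jE_ju_j)=0$ and $\mathrm{Re}(\bar Q_jE_j)=|Q_j|^2=|E_j|^2\sin^2\phi_j$. Substitution in (14) gives the stated distributions. The second form of (16) follows from $\rho_j^2=4x_j\sin^2(\phi_j/2)$.

(d) A valid test must have level $\alpha$ under every replacement $u_j\to\varepsilon_ju_j$ with $\varepsilon_j=\pm1$. These replacements leave $y_j$ unchanged. Choose the signs so that $\mathrm{Re}(\varepsilon_ju_j)\ge0$. By the Neyman–Pearson lemma, the power is at most that of a matched filter with squared SNR
$$\sum_j2x_j(1-|\cos\phi_j|)\le2\rho_*^2 .$$

For the second claim, choose the signs independently at random with $\mathbb E\varepsilon_j=\cos\phi_j$. The mean of $z_j$ is then $E_j(1-u_j\cos\phi_j)=Q_j$. Let $\Delta$ be the $\chi^2$ divergence of this mixture from the Gaussian of mean $Q$. With $\varepsilon'$ an independent copy of $\varepsilon$, a Gaussian integral gives
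$$1+\Delta=\prod_j\mathbb E\exp\big[x_j(\varepsilon_j-\cos\phi_j)(\varepsilon_j'-\cos\phi_j)\big]\le\exp\Big(2\sum_jx_j^2\Big).$$
The inequality uses Hoeffding's bound $\mathbb E\,e^{\lambda(\varepsilon-\mathbb E\varepsilon)}\le e^{\lambda^2/2}$, with $|\lambda|\le2x_j$.

A valid test has level $\alpha$ under the mixture. It therefore has level at most $\alpha+\sqrt\Delta/2$ under the Gaussian of mean $Q$. That Gaussian differs from pure noise by SNR $\rho_*$, and $\Delta\to0$. The Neyman–Pearson lemma gives the claim. ∎

Unknown tensor parameters are handled by a union bound. Construct the region (5) from the $y_j$ at level $\alpha'$. Exclude a value of $c_A$ if every hypothesis with that value and with tensor parameters in the region is excluded by (a). The total error probability is at most $\alpha+\alpha'$.

For many comparable pulsars with uniform phases, $\rho_*^2\simeq\frac12\sum_jx_j$ and $\rho^2\simeq2\sum_jx_j$. Near threshold $\sum_jx_j$ stays bounded, so $\sum_jx_j^2\to0$. The thresholds of [4] then become exactly twice as large, and by (d) no method valid for all distances does better.

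For example, take $h^b=c_bh_0\sin\iota\cos\Phi_{\rm orb}$ as in [4]. An isotropic array with a strong tensor signal reaches
$$c_b=\rho_*\sqrt{\frac6N}\;\frac{\omega\sigma}{h_0\sin\iota}. \tag{17}$$
The known-distance threshold is half of this. As a check on normalization, that half equals $2.4\times10^{-3}$ for the first binary of [4] at SNR 10. The value found there with a simulated catalogue is $2.57\times10^{-3}$.

Niu and Zhao also found that a few pulsars dominate the $l$, $sn$ and $se$ constraints. Parts (a)–(c) and the $\sqrt2$ bound in (d) require no large-$N$ limit, so they cover this case too. By (16), a pulsar so close to the source direction that $\phi_j\ll1$ keeps essentially its full SNR.

## 4 Conclusions

We have shown that pulsar distances are not needed to measure the polarization content of a non-evolving GW source. Each pulsar supplies one exact linear equation. Fifteen pulsars determine all six polarizations together with the direction and speed, twelve suffice when the direction and speed are known, and five give a null test of GR. None of these counts can be lowered. The null test removes the known-response assumption of [6].

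The ideal thresholds of [4] are matched-filter limits and cannot be lowered within their noise model. Our results show how closely they can be approached without the distances. The loss is at most $\sqrt2$ for a single amplitude, and at most $4/\sqrt3$ for a joint measurement of all modes. For dipole limits that hold for every set of distances, it is a factor of 2 in a large array with a strong tensor signal.

As in [4,6], we have assumed one wave of known, constant frequency in each harmonic. If evolution changes the modulus of the fitted pulsar term by a factor $\kappa$, the right side of (2) becomes $(\kappa^2-1)D|E|^2$. This must be small compared with the statistical error, or else be modelled. Results 1 and 2 allow a timing-model fit and correlated noise, although the unbiasedness of (4) requires independent pulsar noises. Results 3 and 4 and the region (5) assume circular noise. Their constants are therefore not established at frequencies near the inverse observing span, or when a correlated background dominates.
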